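# Beating the random assignment with random phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barak et al. proved that, for every Max-$k$XOR instance of degree at most $D$, one can efficiently find an assignment whose value differs from $1/2$ by $e^{-O(k)}/\sqrt D$. We give a half-page proof that uses only the orthogonality of monomials on the unit circle and the Cauchy–Schwarz and Hölder inequalities. The idea is to start from random complex phases instead of random signs. For odd $k$, the same calculation gives a one-round local algorithm with the optimal dependence on $D$ on every instance.

## 1. The theorem and its known proofs

An instance of Max-$k$XOR consists of $m\ge1$ constraints $\prod_{j\in S}x_j=b_S$ on variables $x\in\{\pm1\}^n$. Here $b_S=\pm1$ and, as in [1], the scopes $S$ are distinct $k$-element sets. Let $d_j$ be the number of constraints containing $x_j$, and let $\mathrm{val}(x)$ be the fraction of constraints that $x$ satisfies. The following is the main theorem of Barak et al. [1, Theorem 1.1], with an explicit constant.

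**Theorem 1.** *Let $c=\frac k2\,8^{-k}$. There is a randomized algorithm, running in time $\mathrm{poly}(m,n,2^k)$, that takes an instance with all $d_j\le D$ and finds, with probability at least $1-e^{-n}$, an assignment $x$ with*
$$\left|\mathrm{val}(x)-\tfrac12\right|\ge \frac{c}{\sqrt D}.$$
*For odd $k$ it finds one with $\mathrm{val}(x)\ge\frac12+c/\sqrt D$.*

The order $1/\sqrt D$ is optimal [1]. See [11] for a recent account of the problem.

### Earlier proofs

- **The original proof.** Barak et al. give a short argument for $k=3$. For general $k$ they make a theorem of Dinur, Friedgut, Kindler and O'Donnell [5] algorithmic. This takes a dyadic choice of scale, a random restriction, an extremal property of Chebyshev polynomials, and hypercontractivity for both uniform and biased measures.

- **Other algorithms.** Håstad [8] independently obtained a similar bound. We know his manuscript only through its description in [7]. Hastings [9] takes a gradient step from a random point and optimizes the step size globally. His analysis uses hypercontractive tail bounds.

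- **The shortest route we know.** For a multilinear polynomial $f$ of degree $k$ on the cube, Filmus, Hatami, Keller and Lifshitz [6] prove $\sum_j|\partial_jf(x)|\le k^2\|f\|_\infty$ from a Bernstein–Markov inequality. Hypercontractivity gives $\|\partial_jf\|_2\le e^{k-1}\|\partial_jf\|_1$ [13, Theorem 9.22]. Together these show that a good assignment exists, and the argument is easily made algorithmic. The combination appears in [6] for transitive functions. O'Donnell and Zhao [14] give it in general, with a decoupling theorem supplying the first inequality.

The recently proved Aaronson–Ambainis conjecture [15] (see [4]) gives polynomial dependence on $k$ in a related inequality. The bound there has variance exponent $5/2$, whereas a direct deduction of the existence part of Theorem 1 would need exponent $2$.

### What is new

The short route above relies on two outside theorems. Our proof needs neither, because on the unit circle the corresponding steps are immediate.

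| Step | With signs | With phases |
|---|---|---|
| Show that $\lvert\partial_jf\rvert$ has mean at least $e^{-O(k)}\sqrt{d_j}$ | The hypercontractivity theorem | A monomial in $2r$ variables has at most $4^r$ multilinear divisors |
| Separate the greedy gain from higher-order terms | Chebyshev polynomials, Markov's polynomial inequality, or decoupling | Read off one Fourier coefficient |

There is also no partition of the variables, no random restriction, no induction and no step size to tune. **Section 2 is the entire proof of Theorem 1.** We do not improve the dependence on $k$: the route through [6] gives a better base than our $8$.

Section 3 shows that the algorithm becomes local when $k$ is odd, which to our knowledge is a new result. The appendices reprove the other two theorems of [1]. They are not needed for Theorem 1.

**Credit for the ingredients.** The plan of responding greedily to a random point is from [1]. Isolating the first-order term of that response is common to [1, 5, 6, 14]. Substituting $(\zeta+\zeta^{-1})/2$ for each real variable and reading off the top frequencies goes back to Visser [16]. Lemma 2 is a crude form of a classical moment inequality on the torus [2, 17], proved by the standard fourth moment method [3]. Our contribution is the algorithm and the observation that these elementary devices suffice to analyze it.

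## 2. Proof of Theorem 1

A *random phase* is a uniformly random complex number of modulus $1$. Its nonzero integer powers have mean zero, so distinct monomials in independent random phases are orthonormal. Write $z^A=\prod_{j\in A}z_j$.

**Lemma 2.** *Let $g(z)=\sum_{|A|\le r}a_Az^A$ and $\sigma^2=\sum_A|a_A|^2$. If $z_1,\dots,z_n$ are independent random phases, then $\mathbb E|g(z)|\ge2^{-r}\sigma$.*

*Proof.* By orthonormality, $\mathbb E|g|^2=\sigma^2$. A monomial $M$ of $g^2$ can be written as $z^Az^B$ in at most $4^r$ ways, because $A$ is a subset of its at most $2r$ variables and $A$ determines $B$. By orthonormality and Cauchy–Schwarz,
$$\mathbb E|g|^4=\sum_M\Big|\sum_{z^Az^B=M}a_Aa_B\Big|^2\le4^r\sum_{A,B}|a_Aa_B|^2=4^r\sigma^4 .$$
Hölder's inequality $(\mathbb E|g|^2)^3\le(\mathbb E|g|)^2\,\mathbb E|g|^4$ finishes the proof. ∎

Put
$$f(x)=\sum_Sb_Sx^S,\qquad g_j(x)=\sum_{S\ni j}b_Sx^{S\setminus\{j\}} .$$
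Then $\mathrm{val}(x)=\frac12+\frac{f(x)}{2m}$, and $g_j$ is a signed sum of $d_j$ distinct monomials of degree $k-1$.

> **Algorithm.**
> 1. Draw independent random phases $z_1,\dots,z_n,\alpha,\beta$.
> 2. Let $w_j=\overline{g_j(z)}/|g_j(z)|$, with $w_j=0$ if $g_j(z)=0$.
> 3. Draw independent signs $x_j$ with means $\frac12\operatorname{Re}(\alpha z_j+\beta w_j)$.

*Proof of Theorem 1.* The signs are independent given the phases, so
$$\mathbb E[f(x)\mid z,\alpha,\beta]=4^{-k}\sum_Sb_S\prod_{j\in S}\big(\alpha z_j+\alpha^{-1}\bar z_j+\beta w_j+\beta^{-1}\bar w_j\big).\tag{1}$$
Each product has $k$ factors. The only way to obtain $\alpha^{k-1}\beta$ from it is to take $\beta w_j$ from one factor and the first term from all the others. The coefficient of $\alpha^{k-1}\beta$ in (1) is therefore
$$4^{-k}\sum_jw_jg_j(z)=4^{-k}\sum_j|g_j(z)|.$$
Extract this coefficient by orthonormality. Then apply Lemma 2 and $\sum_j\sqrt{d_j}\ge\sum_jd_j/\sqrt D=km/\sqrt D$:
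$$\mathbb E|f(x)|\ \ge\ \big|\mathbb E[\alpha^{1-k}\beta^{-1}f(x)]\big|\ =\ 4^{-k}\sum_j\mathbb E|g_j(z)|\ \ge\ 2\cdot8^{-k}\,\frac{km}{\sqrt D}.\tag{2}$$

Thus $X=|\mathrm{val}(x)-\frac12|$ has mean at least $\delta=k8^{-k}/\sqrt D$. Since $X\le\frac12$, we get $\Pr[X\ge\delta/2]\ge\delta$. The best of $\lceil n/\delta\rceil$ runs therefore has $X\ge\delta/2=c/\sqrt D$ with probability at least $1-e^{-n}$. We may assume $D\le m$, so the time is $\mathrm{poly}(m,n,2^k)$. For odd $k$ we have $f(-x)=-f(x)$, and we output the better of $x$ and $-x$. ∎

**Remark (finite precision).** Exact real arithmetic is not needed. Lemma 2 uses orthogonality only for monomials with exponents at most $2$, so each $z_j$ may be drawn uniformly from $\{\pm1,\pm i\}$. Then $g_j(z)$ is a Gaussian integer and can be computed exactly. Approximating the means in step 3 to within $\delta/(2n)$ takes $O(k+\log mn)$ bits of $\alpha$, $\beta$ and $w_j$. It changes the law of $x$ by at most $\delta/2$ in total variation, so doubling the number of runs compensates.

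## 3. A local algorithm for odd $k$

Set $\alpha=\beta=1$ in the algorithm. Each variable now draws a phase, looks once at the phases of the variables that share a constraint with it, and chooses its sign. There is no shared randomness, no global parameter and no final negation.

Hastings [10] studied local algorithms of this kind. He obtained expected advantage of order $D^{-3/4}$ on all $D$-regular instances with odd $k$, and noted that the algorithms of [1, 9] are not local. Local algorithms were known to reach order $D^{-1/2}$ on triangle-free or randomly signed regular instances [12]. Ours reaches it on every instance.

**Theorem 3.** *For odd $k$, the algorithm with $\alpha=\beta=1$ satisfies*
$$\mathbb E\,\mathrm{val}(x)=\frac12+\frac{4^{-k}}m\sum_j\mathbb E|g_j(z)|\ \ge\ \frac12+\frac{2k\,8^{-k}}{\sqrt D}.$$

*Proof.* Multiplying all the $z_j$ by one independent random phase $\alpha$ does not change their joint law. It multiplies each $w_j$ by $\alpha^{1-k}$, since $g_j$ is homogeneous of degree $k-1$. So $\mathbb Ef(x)$ is the expectation of the right side of (1) with $\beta=\alpha^{1-k}$.

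A term $\alpha^p\beta^q$ survives the average over $\alpha$ exactly when $p=(k-1)q$. Every term of (1) has $|p|+|q|\le k$, which forces $|q|\le1$. Every term also has $p+q\equiv k\pmod2$, which excludes $q=0$. The surviving terms are $\alpha^{k-1}\beta$ and its conjugate, each with coefficient $4^{-k}\sum_j|g_j(z)|$. This proves the equality, and the inequality follows as in (2). ∎

## Appendix A. General low-degree polynomials

Barak et al. deduce Theorem 1 from the following statement [1, Theorem 4.2]. As they do, we assume exact arithmetic for it.

**Theorem 4.** *Let $f=\sum_{|S|\le k}a_Sx^S$ be a real polynomial with $m$ nonzero terms and $\sum_{S\ne\emptyset}a_S^2=1$. Let $t\ge1$, and suppose that $I_j:=\sum_{S\ni j}a_S^2\le576^{-k}t^{-2}$ for all $j$. Then a randomized polynomial-time algorithm finds, with high probability, an $x\in\{\pm1\}^n$ with $|f(x)|\ge t$.*

*Proof.* Draw independent random phases $z_1,\dots,z_n,\alpha,\beta$. Put $g_j(z)=(\partial_jf)(z/2)$, define $w_j$ as in step 2, and let $u=(z+\beta w)/2$. The coefficient of $\beta$ in $f(u)$ is $\frac12\sum_j|g_j(z)|$. The coefficients of $g_j$ have Euclidean norm at least $2^{1-k}\sqrt{I_j}$, so Lemma 2 gives
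$$\mathbb E|f(u)|\ge\big|\mathbb E[\beta^{-1}f(u)]\big|\ge2\cdot4^{-k}\sum_j\sqrt{I_j}.$$

To round the complex point $u$, set
$$v_j=\tfrac35\operatorname{Re}u_j+\tfrac{3i}4\operatorname{Im}u_j,\qquad h_j(\zeta)=\tfrac12(\zeta^{-1}v_j+\zeta\bar v_j).$$
Then $h_j(1/3)=u_j$, and $h_j(\alpha)\in[-1,1]$ because $|v_j|\le1$. Draw independent signs $x_j$ with means $h_j(\alpha)$.

For fixed $u$, the function $p(\zeta)=\zeta^kf(h(\zeta))$ is a polynomial. Each of its coefficients has modulus at most $\mathbb E_\alpha|p(\alpha)|\le\mathbb E[\,|f(x)|\mid u]$. Summing a geometric series gives
$$3^{-k}|f(u)|=|p(1/3)|\le\tfrac32\,\mathbb E[\,|f(x)|\mid u].$$
Since $\sum_jI_j\ge1$, we conclude that
$$\mathbb E|f(x)|\ge12^{-k}\sum_j\sqrt{I_j}\ge12^{-k}\,24^k\,t\sum_jI_j\ge2t.$$

By Cauchy–Schwarz, any two values of $f$ on the cube differ by at most $2\sqrt m$. So either $|f|\ge t$ everywhere, or $|f|\le t+2\sqrt m$ everywhere. In both cases $\Pr[|f(x)|\ge t]\ge1/(2\sqrt m)$, and $O(n\sqrt m)$ runs suffice. ∎

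## Appendix B. Triangle-free instances

Now let the constraints be arbitrary predicates $P_\ell$ with values in $\{0,1\}$. As in [1], $P_\ell$ depends on every variable of its scope $S_\ell$, and $2\le|S_\ell|\le k$. The instance is *triangle-free* if any two scopes share at most one variable and no three scopes meet pairwise in three distinct variables. Let $\mu$ be the expected value of a uniformly random assignment.

**Theorem 5** ([1, Theorem 1.2]). *Given a triangle-free instance of degree at most $D$, a randomized $\mathrm{poly}(m,n,2^k)$-time algorithm finds, with high probability, an $x$ with $\mathrm{val}(x)\ge\mu+4^{-k}/(8\sqrt D)$.*

We follow the outline of [1], with one main change. They compare each variable's gain with its median, which must then be estimated. We compare it with an independent copy, the standard symmetrization device. This removes the estimation step and its error analysis.

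*Proof.* Put each variable into a set $G$ independently with probability $\frac12$. Call a constraint *active* if exactly one of its variables lies in $G$. For $j\in G$, let $N_j$ be the set of active constraints containing $j$. For $\ell\in N_j$ write $P_\ell=x_jQ_\ell+R_\ell$, where $Q_\ell$ and $R_\ell$ do not involve $x_j$.

Draw independent uniform $u,v\in\{\pm1\}^n$. For $j\notin G$ set $x_j=u_j$. For $j\in G$ set
$$x_j=\operatorname{sign}Y_j,\qquad Y_j=\sum_{\ell\in N_j}\big(Q_\ell(u)-Q_\ell(v)\big),$$
breaking ties with independent fair coins.

Fix $G$. Swapping $u$ with $v$ and reversing the coins negates $x_j$ for each $j\in G$. Hence $x_j$ is unbiased, and
$$\mathbb E\Big[x_j\sum_{\ell\in N_j}Q_\ell(u)\Big]=\tfrac12\,\mathbb E|Y_j|.\tag{3}$$

*Inactive constraints.* Let $S$ be an inactive scope. For $j\in S\cap G$, the bit $x_j$ depends only on its coin and on the coordinates of $u$ and $v$ in $A_j=\bigcup_{\ell\in N_j}S_\ell\setminus\{j\}$. The sets $A_j$ are disjoint from $S$ because two scopes share at most one variable. They are disjoint from one another because there are no triangles. So the bits indexed by $S$ are independent and uniform, and the constraint holds with the same probability as under a random assignment.

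*Active constraints.* Since $\mathbb ER_\ell(u)$ is the mean of $P_\ell$ under a random assignment, (3) is the expected gain on $N_j$. The function $Q_\ell$ takes values in $\{0,\pm\frac12\}$. It is not constant, since otherwise $P_\ell$ would either ignore $x_j$ or equal $(1\pm x_j)/2$. Each summand of $Y_j$ is therefore nonzero with probability at least $2^{1-k}$, and so has second moment at least $2^{-k-1}$.

The summands involve disjoint sets of variables, so they are independent. They also have mean zero and are bounded by $1$. With $s=\mathbb EY_j^2$, this gives
$$2^{-k-1}|N_j|\le s\le D,\qquad \mathbb EY_j^4\le s+3s^2\le4Ds.$$
Hölder's inequality, as in Lemma 2, yields $\mathbb E|Y_j|\ge s/(2\sqrt D)$. So (3) is at least $2^{-k-3}|N_j|/\sqrt D$.

Each constraint is active with probability at least $2^{1-k}$. Averaging over $G$, we get $\mathbb E\,\mathrm{val}(x)-\mu\ge\delta:=4^{-k-1}/\sqrt D$. Since $\mathrm{val}(x)-\mu\le1$, one run achieves $\mu+\delta/2$ with probability at least $\delta/2$. We may assume $D\le m$, and $O(n/\delta)$ runs suffice. ∎
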